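\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title{A Deep 1-Generic Set by Finite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is deep in the sense of Bennett if every computable time bound overestimates the prefix-free complexity of its initial segments by an amount tending to infinity. Ang Li used a $\emptyset''$-priority construction to show that a $1$-generic set can be deep. We give a short proof by finite extensions, whose only tools are the pigeonhole principle and Kraft's inequality with its converse. A variant produces a $\Delta^0_2$ example, as Li's construction does.
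\end{abstract}

\maketitle

\section{Introduction}

Bennett \cite{Deep} introduced logical \emph{depth} to single out the sets whose structure takes a long computation to uncover. Initial segments of such a set have descriptions much shorter than any that can be decoded quickly. He showed that the halting set is deep, while computable sets and Martin-L\"of random sets are not.

We recall the definitions; see \cite{DH} for background. Fix an optimal prefix-free machine $\U$. As usual, $\U$ reads its whole input, at most one bit per step, before it halts.

\begin{defn}
For a binary string $x$, let $K(x)$ be the least length of a string $\rho$ with $\U(\rho)=x$. For $t\colon\N\to\N$, let $K^t(x)$ be the least length of a string $\rho$ on which $\U$ outputs $x$ within $t(|x|)$ steps, or $\infty$ if there is none.
\end{defn}

\begin{defn}
A set $A\in 2^{\N}$ is \emph{deep} if, for all computable $t\colon\N\to\N$,
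\[
\lim_{n\to\infty}\bigl(K^t(A\uh n)-K(A\uh n)\bigr)=\infty .
\]
\end{defn}

Let $S$ be a set of strings. We say that $A$ \emph{meets} $S$ if some initial segment of $A$ lies in $S$, and \emph{avoids} $S$ if some initial segment of $A$ has no extension in $S$. If one of the two holds for each c.e.\ $S$, then $A$ is \emph{$1$-generic}. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Li \cite{Li}]\label{main}
Some $1$-generic set is deep.
\end{thm}

One cannot ask for much more genericity: by a result of Bienvenu, Delle Rose, and Merkle, no weakly $2$-generic set is deep (see \cite[Proposition 1.7]{Li}).

Li's proof, the only earlier one we know, builds on methods of H\"olzl, Kr\"aling, and Merkle \cite{HKM} and of Downey, McInerney, and Ng \cite{DMN}. It obtains depth in two ways. On reserved intervals, it diagonalizes against short, fast programs. Where a genericity requirement overwrites these intervals, it compresses the affected strings, after waiting until their time-bounded weight is small. A tree of strategies coordinates the two kinds of action.

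We keep three ideas that appear in Li's proof: a set of strings of small weight can be compressed, the long strings have small total weight, and a construction can be replayed from a few bits of advice. The first is also used by Bienvenu and Porter \cite{BP} to show that members of deep $\Pi^0_1$ classes are deep.

The simplification comes from two changes. First, we weigh only the strings comparable with a proposed extension, up to a few levels above it. The pigeonhole principle then always supplies an extension of small weight, so compression alone gives depth. No intervals or running-time estimates are needed. Second, we allow twice as much weight for an extension that meets a c.e.\ set. This margin ensures that if one search for such an extension fails, then the c.e.\ set is avoided. So no priorities are needed, and the usual finite extension construction of a $1$-generic set goes through.

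Li's set is moreover $\Delta^0_2$ \cite[Lemma 2.3]{Li}. This is not part of Theorem \ref{main}, but we recover it in Section \ref{sec:delta}, again by finite extensions.

\begin{prop}[Li \cite{Li}]\label{delta}
The set in Theorem \ref{main} can be chosen computable from $\emptyset'$.
\end{prop}

Before the proofs, we fix the notion of weight and record a coding lemma.

\begin{defn}
The \emph{$t$-weight} of a set $B$ of strings is
\[
\mu^t(B):=\sum_{x\in B}2^{-K^t(x)},\qquad\text{where }2^{-\infty}=0.
\]
\end{defn}

\begin{remark}\label{weights}
Weights have three immediate properties.
\begin{enumerate}
\item By Kraft's inequality, $\mu^t(\{0,1\}^*)\leq 1$. In particular, the weight of $\{x:|x|\geq N\}$ tends to $0$ as $N\to\infty$.
\item If $t(|x|)\leq t'(|x|)$ for all $x\in B$, then $K^{t'}\leq K^t$ on $B$, and so $\mu^t(B)\leq\mu^{t'}(B)$.
\item We can compute $K^t(x)$ from $x$ and the number $t(|x|)$, since only inputs of length at most $t(|x|)$ need to be tried. So for computable $t$, the weight of a finite set is a rational number that we can compute exactly.
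\end{enumerate}
\end{remark}

The lemma is an instance of the standard two-part code (see \cite{LV}). By a \emph{table} we mean an explicitly listed function $k\colon B\to\N\cup\{\infty\}$, where $B$ is a finite set of strings.

\begin{lem}\label{code}
For each partial computable function $\psi$ from strings to tables, there is a constant $d$ with the following property. If $|a|=2r$ and $\psi(a)$ is a table $k$ on $B$ with $\sum_{x\in B}2^{-k(x)}\leq 2\cdot 2^{-4r}$, then
\[
K(x)\leq k(x)-r+d\qquad\text{for all }x\in B.
\]
\end{lem}

\begin{proof}
Given such an $a$, discard the $x$ with $k(x)=\infty$. For the others, the numbers $\ell(x)=k(x)-4r+1$ satisfy $\sum_x2^{-\ell(x)}\leq1$. By the converse of Kraft's inequality, there is a prefix-free code $x\mapsto w_{a,x}$ with $|w_{a,x}|=\ell(x)$. Take the first one found by exhaustive search. Define
\[
M(1^r0\,a\,w_{a,x})=x
\]
for all such $a$ and $x$. Since $r$ and $a$ can be read off the beginning of the input, $M$ is a prefix-free machine. The displayed input has length $3r+1+\ell(x)=k(x)-r+2$, and the lemma follows from the optimality of $\U$.
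\end{proof}

\section{The Proof of Theorem \ref{main}}\label{sec:main}

Fix effective lists $\varphi_1,\varphi_2,\ldots$ of the partial computable functions and $S_1,S_2,\ldots$ of the c.e.\ sets of strings. We write $\sigma\prec\tau$ if $\tau$ properly extends $\sigma$. Two strings are \emph{comparable} if one is a prefix of the other. We build strings $\sigma_1\prec\sigma_2\prec\cdots$ whose union $A$ satisfies the following.

\medskip
\emph{Requirements:}
\begin{itemize}
\item[$D_i$:] If $\varphi_i$ is total, then $K^{\varphi_i}(A\uh n)-K(A\uh n)\to\infty$.
\item[$G_e$:] The set $S_e$ is met or avoided by $A$.
\end{itemize}

\medskip
\emph{Construction:} For $e\geq1$, let
\[
t_e(n)=\max\{\varphi_i(n): i\leq e\text{ and }\varphi_i\text{ is total}\},
\]
where $\max\emptyset=0$, and write $\mu_e$ for $\mu^{t_e}$. Each $t_e$ is computable, and $\mu_1\leq\mu_2\leq\cdots$.

Let $\sigma_1$ be the empty string. At stage $e\geq 1$ we are given $\sigma_e$. Put $n_e=|\sigma_e|+4e$, and for $\tau\succ\sigma_e$ consider the finite set
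\[
B_e(\tau)=\{x: x\text{ is comparable with }\tau\text{ and }n_e\leq|x|<|\tau|+4(e+1)\}.
\]

\smallskip
Case 1: Some $\tau\succ\sigma_e$ in $S_e$ has $\mu_e(B_e(\tau))\leq2\cdot2^{-4e}$. Let $\sigma_{e+1}$ be the first such $\tau$ in the enumeration of $S_e$.

\smallskip
Case 2: Otherwise, let $\sigma_{e+1}$ be the leftmost $\tau\succ\sigma_e$ of length $n_e$ with $\mu_e(B_e(\tau))\leq2^{-4e}$. To see that there is one, note that $\sigma_e$ has $2^{4e}$ extensions $\tau$ of length $n_e$. For each of them, $B_e(\tau)$ consists of extensions of $\tau$. So these $2^{4e}$ sets are pairwise disjoint, and their weights sum to at most $1$.

\medskip
\emph{Verification:} Write $B_e=B_e(\sigma_{e+1})$. We have $n_1<n_2<\cdots$, and every initial segment of $A$ is comparable with $\sigma_{e+1}$. Hence, in both cases,
\begin{equation}\label{cover}
\mu_e(B_e)\leq2\cdot2^{-4e},\qquad\text{and}\qquad A\uh n\in B_e\ \text{ for }n_e\leq n<n_{e+1}.
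\end{equation}

\begin{lem}\label{generic}
Every $G_e$ is satisfied, so $A$ is $1$-generic.
\end{lem}

\begin{proof}
If Case 1 holds at stage $e$, then $A$ meets $S_e$. Suppose that Case 2 holds, and let $P=\{A\uh n:n\geq n_e\}$. By \eqref{cover}, and because $\mu_e\leq\mu_j$ for $j\geq e$,
\[
\mu_e(P)\leq\sum_{j\geq e}\mu_j(B_j)\leq2^{-4e}+\sum_{j>e}2\cdot2^{-4j}=\tfrac{17}{15}\cdot2^{-4e}.
\]
By Remark \ref{weights}(1), there is $N\geq n_e$ such that
\[
\mu_e\bigl(P\cup\{x:|x|\geq N\}\bigr)\leq2\cdot2^{-4e}.
\]
Let $\tau$ be any extension of $A\uh N$, so that $\tau\succ\sigma_e$. A member of $B_e(\tau)$ of length less than $N$ is a prefix of $A\uh N$, and so lies in $P$. Thus $\mu_e(B_e(\tau))\leq2\cdot2^{-4e}$. Since Case 1 failed, $\tau\notin S_e$. Hence $A$ avoids $S_e$.
\end{proof}

\begin{lem}\label{deep}
Every $D_i$ is satisfied, so $A$ is deep.
\end{lem}

\begin{proof}
Let $a_e$ be the string of $2e$ bits that records, for each $j\leq e$, whether $\varphi_j$ is total and which case holds at stage $j$. From $a_e$ we can effectively replay the first $e$ stages. Indeed, the totality bits give programs for $t_1,\ldots,t_e$, so we can compute all the weights involved. The case bits tell us which search to run at each stage, and that search succeeds.

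The replay is a single partial computable function $\psi$ such that, for every $e$, $\psi(a_e)$ is the table of $K^{t_e}$ on $B_e$. Its behavior on other strings does not matter. By \eqref{cover} and Lemma \ref{code} with $r=e$, there is a constant $d$, independent of $e$, such that
\[
K(A\uh n)\leq K^{t_e}(A\uh n)-e+d\qquad\text{for }n_e\leq n<n_{e+1}.
\]
If $\varphi_i$ is total and $e\geq i$, then $K^{t_e}\leq K^{\varphi_i}$. So $K^{\varphi_i}(A\uh n)-K(A\uh n)\geq e-d$ for $n_e\leq n<n_{e+1}$, and the difference tends to infinity.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Proof of Proposition \ref{delta}}\label{sec:delta}

The construction above asks which $\varphi_i$ are total. With oracle $\emptyset'$, we check convergence on a finite range instead. A partial function that passes this check may spoil the search in Case 1, so we return to each $G_e$ infinitely often.

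Fix a computable function $s\mapsto e(s)$ on the positive integers that takes every positive value infinitely often. For a finite set $F$ of indices, let $t_F(n)=\max\{\varphi_i(n):i\in F\}$, defined when all these computations converge. Write $\mu_F(B)$ for $\mu^{t_F}(B)$, defined when $t_F(|x|)$ is defined for all $x\in B$.

\medskip
\emph{Construction:} Let $\sigma_1$ be empty. At stage $s\geq1$, put $n_s=|\sigma_s|+4s^2$ and
\begin{align*}
B_s(\tau)&=\{x:x\text{ is comparable with }\tau\text{ and }n_s\leq|x|<|\tau|+4(s+1)^2\},\\
H_s&=\{i\leq s:\varphi_i(n)\text{ converges for all }n<n_s+4(s+1)^2\},\\
E_s&=\{i\in H_s:i\leq e(s)\}.
\end{align*}

Case 1: $G_{e(s)}$ has not yet acted, and for some $\tau\succ\sigma_s$ in $S_{e(s)}$ the weight $\mu_{E_s}(B_s(\tau))$ is defined and at most $2\cdot2^{-4s^2}$. Let $\sigma_{s+1}$ be the first such $\tau$ found by a fixed dovetailed search with inputs $s$, $\sigma_s$, and $E_s$. Put $F_s=E_s$, and say that $G_{e(s)}$ \emph{acts}.

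\smallskip
Case 2: Otherwise, put $F_s=H_s$, and let $\sigma_{s+1}$ be the leftmost $\tau\succ\sigma_s$ of length $n_s$ with $\mu_{F_s}(B_s(\tau))\leq2^{-4s^2}$. By the choice of $H_s$, the weights of all $2^{4s^2}$ candidate sets are defined. The sets are pairwise disjoint, so such a $\tau$ exists as before.

\medskip
\emph{Verification:} Let $A=\bigcup_s\sigma_s$. The oracle $\emptyset'$ can compute $H_s$ and decide which case holds, so $A\leq_T\emptyset'$. With $B_s=B_s(\sigma_{s+1})$, we have
\begin{equation}\label{cover2}
\mu_{F_s}(B_s)\leq2\cdot2^{-4s^2},\qquad\text{and}\qquad A\uh n\in B_s\ \text{ for }n_s\leq n<n_{s+1}.
\end{equation}
Suppose that $\varphi_i$ is total and $s\geq i$. Then $i\in H_s$, so $i\in F_s$ unless some $G_e$ with $e<i$ acts at stage $s$. Each requirement acts at most once. Therefore,
\begin{equation}\label{total}
\text{if $\varphi_i$ is total, then $i\in F_s$ for all but finitely many $s$.}
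\end{equation}

\begin{lem}
This set $A$ satisfies every $G_e$.
\end{lem}

\begin{proof}
If $G_e$ acts, then $A$ meets $S_e$. Suppose that it never acts, and let $F=\{i\leq e:\varphi_i\text{ is total}\}$. An index of a nontotal function lies in only finitely many $H_s$. By this and \eqref{total}, there is a stage $s$ such that $e(s)=e$, $E_s=F$, and $F\subseteq F_j$ for all $j\geq s$. Case 2 holds at stage $s$, so by \eqref{cover2} the set $P=\{A\uh n:n\geq n_s\}$ satisfies
\[
\mu_F(P)\leq\sum_{j\geq s}\mu_{F_j}(B_j)\leq2^{-4s^2}+\sum_{j>s}2\cdot2^{-4j^2}\leq\tfrac{17}{15}\cdot2^{-4s^2}.
\]
Choose $N\geq n_s$ such that $P\cup\{x:|x|\geq N\}$ has $t_F$-weight at most $2\cdot2^{-4s^2}$. As in Lemma \ref{generic}, this set contains $B_s(\tau)$ for every extension $\tau$ of $A\uh N$. Since Case 1 failed at stage $s$, no such $\tau$ lies in $S_e$. So $A$ avoids $S_e$.
\end{proof}

\begin{lem}
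This set $A$ satisfies every $D_i$.
\end{lem}

\begin{proof}
Given $\sigma_j$, we can replay stage $j$ without an oracle if we know which case holds and the set $F_j\subseteq\{1,\ldots,j\}$. For the first $s$ stages, this takes $\sum_{j=1}^s(j+1)\leq2s^2$ bits, which we pad with zeros to length $2s^2$. A single partial computable function takes this string to the table of $K^{t_{F_s}}$ on $B_s$. By \eqref{cover2} and Lemma \ref{code} with $r=s^2$, there is a constant $d$ such that, for all $s$,
\[
K(A\uh n)\leq K^{t_{F_s}}(A\uh n)-s^2+d\qquad\text{for }n_s\leq n<n_{s+1}.
\]
If $\varphi_i$ is total, then \eqref{total} gives $K^{\varphi_i}(A\uh n)-K(A\uh n)\geq s^2-d$ for all large $s$ and $n_s\leq n<n_{s+1}$. So the difference tends to infinity.
\end{proof}

\end{document}
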